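\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[Upper bounds for eigenvalues with density]{Upper bounds for eigenvalues of elliptic operators with density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colbois and Provenzano proved that the Neumann eigenvalues of $(-\Delta)^m$ with density on a bounded domain of $\mathbb R^N$ admit uniform upper bounds under a mass constraint when $N\geq 2m$. Their proof rests on the Grigor'yan--Netrusov--Yau decomposition by annuli. We give a short direct proof which uses no decomposition theorem, only a greedy choice of dyadic cubes, the product rule and H\"older's inequality. The same construction gives their other upper bounds. We also shorten the proof that uniform bounds fail when $N<2m$.
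\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded domain of $\mathbb R^N$ and let $\rho$ be a bounded function on $\Omega$ with positive infimum. We study the eigenvalues $\mu_1[\rho]\leq\mu_2[\rho]\leq\cdots$ of
\begin{equation}\label{problem}
(-\Delta)^m u=\mu\rho u
\end{equation}
with Neumann boundary conditions. For $N=2$ and $m=1,2$ this equation models a free membrane or plate of total mass $\int_\Omega\rho\,dx$. The question is how large $\mu_j[\rho]$ can be made by moving this mass around.

For the string with fixed ends and a prescribed bound on $\rho$, the answer goes back to Krein \cite{krein}. In higher dimension the basic result is Korevaar's bound for the eigenvalues of conformal metrics \cite{korevaar}. His method was extended to metric measure spaces by Grigor'yan and Yau \cite{gy}. Grigor'yan, Netrusov and Yau \cite{gny} then recast it as a theorem which provides $j$ annuli with pairwise disjoint doubles, each carrying a fraction at least $c/j$ of a given measure. This theorem remains the standard tool (see \cite{yuan} for a recent use). Colbois and El Soufi \cite{ces} applied it to the Neumann Laplacian with density. Colbois and Provenzano \cite{cp} applied it to \eqref{problem} for every $m$, and their main theorem states that for $N\geq 2m$
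\begin{equation}\label{main}
\mu_j[\rho]\leq C_{N,m}\frac{|\Omega|}{\int_\Omega\rho\,dx}\left(\frac{j}{|\Omega|}\right)^{\frac{2m}{N}},
\end{equation}
where $C_{N,m}$ depends only on $N$ and $m$. They also showed that no such bound exists for $N<2m$.

In this paper we prove \eqref{main} from the min-max principle alone, under the hypotheses of \cite{cp} (see Theorem \ref{thm_main}). The hard part of the known proof is the construction of the annuli \cite[\S\,3]{gny}. It ensures that each test function has at most one hole, so that its energy can be estimated separately. We observe that this is unnecessary:

\smallskip
{\it A test function may have any number of holes. If $n$ disjointly supported functions are built from the same $n$ cubes, then each cube contributes only once to their total energy, and half of the functions have at most twice the average energy.}
\smallskip

\noindent With no restriction on the holes, the cubes can be chosen in the most naive way. We take a smallest dyadic cube containing a prescribed amount of mass, delete its triple, and repeat.

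The separate ingredients have precedents. Repeatedly extracting a smallest ball with a given number of points is the quorum clustering of Carmi, Dolev, Har-Peled, Katz and Segal \cite{quorum} (see also \cite{hpk}). A greedy selection of balls of one fixed radius was used for eigenvalue bounds by Colbois and Maerten \cite{cm}. Ordered products of cut-off functions on dyadic cubes, with derivatives bounded by a geometric series, come from the partition of unity of Harvey and Polking \cite[Lemma 3.1]{hp}. The use of disjoint supports, of H\"older's inequality and of a surplus of test functions is as in \cite{gny,cp}. Our contribution is to combine these devices so that no decomposition theorem is needed.

The same test functions give the remaining upper bounds of \cite{cp}, which involve $\|\rho\|_{L^\infty(\Omega)}$ (see Theorems \ref{thm_low} and \ref{thm_weyl}). We also give a direct proof of the failure of \eqref{main} for $N<2m$ (see Theorem \ref{thm_counter}), which replaces \cite[Appendix B]{cp}. We do not revisit the lower bounds, the boundary concentration examples or the open question of \cite{cp}.

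Section \ref{sec_prelim} fixes the notation. Section \ref{sec_mass} deals with the mass constraint: the whole proof of \eqref{main} is in Subsection \ref{sub_main}, and Subsections \ref{sub_low} and \ref{sub_counter} treat the case $N<2m$. Section \ref{sec_weyl} contains the bounds in terms of $\int_\Omega\rho^{\frac{N}{2m}}dx$.

\section{Preliminaries and notation}\label{sec_prelim}

Throughout, $\Omega\subset\mathbb R^N$ is a bounded connected open set for which the embedding $H^m(\Omega)\subset L^2(\Omega)$ is compact. We set
$$
\mathcal R:=\{\rho\in L^\infty(\Omega):\operatorname{ess\,inf}_\Omega\rho>0\},\qquad |D^mu|^2:=\sum_{|\alpha|=m}|\partial^\alpha u|^2,
$$
and we write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. Unless otherwise stated, $C$ is a positive constant which depends only on $N$ and $m$ and may change from line to line.

For $\rho\in\mathcal R$, the Neumann eigenvalues of \eqref{problem} are given by the min-max principle
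\begin{equation}\label{minmax}
\mu_j[\rho]=\inf_{\substack{V\subset H^m(\Omega)\\ \dim V=j}}\ \sup_{0\neq u\in V}\frac{\int_\Omega|D^mu|^2dx}{\int_\Omega\rho u^2dx}.
\end{equation}
The eigenspace of the eigenvalue $0$ is the space $\mathcal P$ of polynomials of degree at most $m-1$, and we put $d:=\dim\mathcal P$.

Suppose that $u_1,\dots,u_j\in C_c^\infty(\mathbb R^N)$ have pairwise disjoint supports and that none of them vanishes identically on $\Omega$. Both quadratic forms in \eqref{minmax} are diagonal on their span, so
\begin{equation}\label{disjoint}
\mu_j[\rho]\leq\max_{1\leq k\leq j}\frac{\int_\Omega|D^mu_k|^2dx}{\int_\Omega\rho u_k^2dx}.
\end{equation}

A \emph{dyadic cube} of side $\ell$ is a set $Q=\ell\,(z+[0,1)^N)$ with $\ell\in 2^{\mathbb Z}$ and $z\in\mathbb Z^N$. We denote by $tQ$ the concentric half-open cube of side $t\ell$. Thus $3Q$ is the union of $6^N$ dyadic cubes of side $\ell/2$, and each point belongs to $3Q$ for exactly $3^N$ dyadic cubes $Q$ of a given side. After a translation we may assume that $\Omega\subset[0,\infty)^N$, so that some dyadic cube contains $\Omega$.

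\section{Upper bounds under a mass constraint}\label{sec_mass}

We first construct the test functions and prove \eqref{main}. We then show what remains true, and what fails, when $N<2m$.

\subsection{Uniform upper bounds for \texorpdfstring{$N\geq 2m$}{N>=2m}}\label{sub_main}

We need two lemmas, valid for all $N$ and $m$. The first one chooses the cubes.

\begin{lemma}\label{lem_cubes}
Let $f\in\mathcal R$, $n\in\mathbb N$ and $\delta:=\frac{1}{6^Nn}\int_\Omega f\,dx$. There exist distinct dyadic cubes $Q_1,\dots,Q_n$ such that the sets
$$
S_k:=(\Omega\cap Q_k)\setminus\bigcup_{i<k}3Q_i
$$
satisfy $\int_{S_k}f\,dx\geq\delta$ for $k=1,\dots,n$.
\end{lemma}

\begin{proof}
Let $k\leq n$, and suppose that $Q_1,\dots,Q_{k-1}$ have been chosen so that $\Omega_k:=\Omega\setminus\bigcup_{i<k}3Q_i$ satisfies
\begin{equation}\label{left}
\int_{\Omega_k}f\,dx\geq(n-k+1)\,6^N\delta .
\end{equation}
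This holds for $k=1$. Call a dyadic cube $Q$ \emph{heavy} if $\int_{Q\cap\Omega_k}f\,dx\geq\delta$. A dyadic cube containing $\Omega$ is heavy, and every heavy cube has volume at least $\delta/\|f\|_\infty$. Hence we can choose a heavy cube $Q_k$ of smallest side. None of the $6^N$ dyadic cubes of half that side which make up $3Q_k$ is heavy. Deleting $3Q_k$ therefore lowers the integral in \eqref{left} by less than $6^N\delta$, and \eqref{left} holds for $k+1$.

Finally, $S_k=Q_k\cap\Omega_k$ is non-empty and disjoint from $Q_i$ for $i<k$, so the cubes are distinct.
\end{proof}

The second lemma turns the cubes into functions.

\begin{lemma}\label{lem_cutoff}
Let $Q_1,\dots,Q_n$ be distinct dyadic cubes of sides $\ell_1,\dots,\ell_n$, and let
$$
h:=\max_{1\leq k\leq n}\ell_k^{-1}\chi_{3Q_k}.
$$
There exist $u_1,\dots,u_n\in C_c^\infty(\mathbb R^N)$ with pairwise disjoint supports such that $u_k=1$ on $Q_k\setminus\bigcup_{i<k}3Q_i$ and
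\begin{equation}\label{pointwise}
\sum_{k=1}^n|D^mu_k|^2\leq C\,h^{2m}\quad\text{on }\mathbb R^N.
\end{equation}
\end{lemma}

\begin{proof}
By translating and dilating two fixed functions, we obtain smooth functions $\varphi_k,\eta_k:\mathbb R^N\to[0,1]$ such that
\begin{itemize}
\item $\varphi_k=1$ on $Q_k$, and $\varphi_k$ is supported in the interior of $2Q_k$;
\item $\eta_k=1$ on $2Q_k$, and $\eta_k$ is supported in the interior of $3Q_k$;
\item $|\partial^\alpha\varphi_k|,|\partial^\alpha\eta_k|\leq w_k^{|\alpha|}$ for $1\leq|\alpha|\leq m$, where $w_k:=A\ell_k^{-1}\chi_{3Q_k}$ and $A$ depends only on $N$ and $m$.
\end{itemize}
Define
$$
u_k:=\varphi_k\prod_{i<k}(1-\eta_i).
$$
Then $u_k=1$ on $Q_k\setminus\bigcup_{i<k}3Q_i$. For $i<k$, the function $u_i$ is supported in the interior of $2Q_i$, where $u_k$ vanishes. Thus the supports are disjoint.

Let $|\alpha|=m$. By the product rule, $\partial^\alpha u_k$ is a sum of terms indexed by $(i_1,\dots,i_m)\in\{1,\dots,k\}^m$, where $i_t$ is the index of the factor which receives the $t$-th differentiation. Undifferentiated factors lie in $[0,1]$, so such a term is at most $w_{i_1}\cdots w_{i_m}$ in absolute value. Hence
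$$
|\partial^\alpha u_k|\leq(w_1+\dots+w_n)^m .
$$
Fix a point $x$ and consider the indices $i$ with $x\in3Q_i$. The corresponding numbers $\ell_i^{-1}$ are among $h(x),h(x)/2,h(x)/4,\dots$, and each value occurs at most $3^N$ times because the cubes are distinct. Therefore
$$
w_1+\dots+w_n\leq2\cdot3^NA\,h,
$$
and $|D^mu_k|^2\leq Ch^{2m}$ for every $k$. Since the supports are disjoint, at each point at most one term of the sum in \eqref{pointwise} is non-zero. This proves \eqref{pointwise}.
\end{proof}

We can now prove the main theorem of \cite{cp}.

\begin{thm}\label{thm_main}
Let $N\geq2m$ and let $\Omega\subset\mathbb R^N$ be a bounded domain for which $H^m(\Omega)\subset L^2(\Omega)$ is compact. Then for all $\rho\in\mathcal R$ and $j\in\mathbb N$
$$
\mu_j[\rho]\leq C_{N,m}\frac{|\Omega|}{\int_\Omega\rho\,dx}\left(\frac{j}{|\Omega|}\right)^{\frac{2m}{N}},
$$
where $C_{N,m}$ depends only on $N$ and $m$.
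\end{thm}

\begin{proof}
Apply Lemma \ref{lem_cubes} with $f=\rho$ and $n=2j$, and then Lemma \ref{lem_cutoff}. Since $u_k=1$ on $S_k$,
\begin{equation}\label{mass}
\int_\Omega\rho u_k^2\,dx\geq\delta=\frac{\int_\Omega\rho\,dx}{2\cdot6^Nj}\qquad\text{for all }k.
\end{equation}
Moreover $\int_\Omega h^Ndx\leq\sum_k\ell_k^{-N}|3Q_k|=2\cdot3^Nj$. As $2m\leq N$, \eqref{pointwise} and H\"older's inequality give
$$
E:=\sum_{k=1}^{2j}\int_\Omega|D^mu_k|^2dx\leq C\int_\Omega h^{2m}dx\leq C\,|\Omega|^{1-\frac{2m}{N}}j^{\frac{2m}{N}}.
$$
At least $j$ of the $2j$ terms of this sum are at most $E/j$. Using the corresponding functions in \eqref{disjoint}, we conclude that
\begin{equation}\label{average}
\mu_j[\rho]\leq\frac{E}{j\delta}=\frac{2\cdot6^NE}{\int_\Omega\rho\,dx},
\end{equation}
which is the desired bound.
\end{proof}

\subsection{Upper bounds for \texorpdfstring{$N<2m$}{N<2m}}\label{sub_low}

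In low dimension only the estimate of the total energy changes. The cubes of Lemma \ref{lem_cubes} satisfy $\ell_k^N\geq\delta/\|f\|_\infty$. Hence, for $N\leq2m$, \eqref{pointwise} gives
\begin{equation}\label{energy_low}
E:=\sum_{k=1}^n\int_\Omega|D^mu_k|^2dx\leq C\sum_{k=1}^n\ell_k^{N-2m}\leq Cn\left(\frac{\|f\|_\infty}{\delta}\right)^{\frac{2m}{N}-1}.
\end{equation}

\begin{thm}\label{thm_low}
Let $N<2m$ and let $\Omega$ be as in Section \ref{sec_prelim}. Then for all $\rho\in\mathcal R$ and $j\in\mathbb N$
\begin{equation}\label{low}
\mu_j[\rho]\leq C_{N,m}\frac{\|\rho\|_\infty^{\frac{2m}{N}-1}}{\left(\int_\Omega\rho\,dx\right)^{\frac{2m}{N}}}\,j^{\frac{2m}{N}}.
\end{equation}
\end{thm}

\begin{proof}
Take $f=\rho$ and $n=2j$. The derivation of \eqref{average} from \eqref{mass} does not depend on the dimension. Inserting \eqref{energy_low} in \eqref{average} gives $\mu_j[\rho]\leq C\|\rho\|_\infty^{\frac{2m}{N}-1}\delta^{-\frac{2m}{N}}$, which is \eqref{low}.
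\end{proof}

\subsection{Failure of uniform upper bounds for \texorpdfstring{$N<2m$}{N<2m} and sharpness of the exponent}\label{sub_counter}

In this subsection $N<2m$ and $\Omega$ has Lipschitz boundary. Fix a ball $B=B(x_0,\varepsilon_0)\subset\subset\Omega$ with $\varepsilon_0<1$, fix $\theta\in(0,1/2)$, and set $s:=m-\frac{N+\theta}{2}$. Then $s$ is positive and is not an integer, so $s=q+\gamma$ with $q\in\{0,\dots,m-1\}$ and $0<\gamma<1$. For $0<\varepsilon<\varepsilon_0$ we consider the densities of \cite{cp},
$$
\rho_\varepsilon:=\varepsilon^{2s}+\varepsilon^{-N}\chi_{B(x_0,\varepsilon)}.
$$
Their mass tends to the volume $\omega_N$ of the unit ball as $\varepsilon\to0^+$.

We use two classical inequalities for $u\in H^m(\Omega)$. They are Poincar\'e's inequality \cite[\S\,1.1.11]{mazya} and, since $q+\gamma<m-\frac N2$, the Sobolev--Morrey embedding \cite[Theorem 4.12]{af}:
\begin{equation}\label{classical}
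\min_{P\in\mathcal P}\|u-P\|_{H^m(\Omega)}\leq K\|D^mu\|_{L^2(\Omega)},\qquad \|u\|_{C^{q,\gamma}(\overline B)}\leq K\|u\|_{H^m(\Omega)}.
\end{equation}
Here and below $K$ denotes constants which depend only on $N,m,\Omega,B,\theta$.

\begin{thm}\label{thm_counter}
For all $j\geq d+1$ and $0<\varepsilon<\varepsilon_0$,
$$
K^{-1}\leq\varepsilon^{2m-N-\theta}\mu_j[\rho_\varepsilon]\leq\mu_j[1].
$$
\end{thm}

\begin{proof}
The upper bound follows from $\rho_\varepsilon\geq\varepsilon^{2s}$ and \eqref{minmax}. For the lower bound it suffices to take $j=d+1$. Let $u$ be a corresponding eigenfunction with $\|D^mu\|_{L^2(\Omega)}=1$. By \eqref{classical} there is $P\in\mathcal P$ such that $u-P$ has norm at most $K$ both in $H^m(\Omega)$ and in $C^{q,\gamma}(\overline B)$. Let $T\in\mathcal P$ be the Taylor polynomial of $u-P$ of order $q$ at $x_0$. Its coefficients are bounded by $K$, so $v:=u-P-T$ satisfies
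$$
\|v\|_{L^2(\Omega)}\leq K,\qquad|v(x)|\leq K|x-x_0|^s\quad\text{for }x\in B.
$$
Since $u$ is orthogonal to $\mathcal P$ in $L^2(\Omega,\rho_\varepsilon dx)$, we obtain
\[
\frac{1}{\mu_{d+1}[\rho_\varepsilon]}=\int_\Omega\rho_\varepsilon u^2dx\leq\int_\Omega\rho_\varepsilon v^2dx\leq K\varepsilon^{2s}.\qedhere
\]
\end{proof}

After normalizing $\rho_\varepsilon$ to have unit mass, all the positive eigenvalues still tend to $+\infty$. Thus \eqref{main} fails for $N<2m$. Moreover $\|\rho_\varepsilon\|_\infty\leq2\varepsilon^{-N}$ and $\theta$ is arbitrarily small, so the exponent of $\|\rho\|_\infty$ in \eqref{low} cannot be lowered.

\section{Upper bounds of Weyl type}\label{sec_weyl}

Weyl's law for \eqref{problem} involves $\int_\Omega\rho^{\frac{N}{2m}}dx$ in place of the mass. The two bounds of \cite[\S\,4]{cp} in terms of this quantity can be stated together. As in that paper, for $N<2m$ we select the test functions using the weight $\rho^{\frac{N}{2m}}$.

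\begin{thm}\label{thm_weyl}
Let $\Omega$ be as in Section \ref{sec_prelim}. Then for all $\rho\in\mathcal R$ and $j\in\mathbb N$
\begin{equation}\label{weyl}
\mu_j[\rho]\leq C_{N,m}\left(\frac{|\Omega|\,\|\rho\|_\infty^{\frac{N}{2m}}}{\int_\Omega\rho^{\frac{N}{2m}}dx}\right)^{\left|1-\frac{2m}{N}\right|}\left(\frac{j}{\int_\Omega\rho^{\frac{N}{2m}}dx}\right)^{\frac{2m}{N}}.
\end{equation}
\end{thm}

\begin{proof}
Put $p:=\frac{N}{2m}$. If $p\geq1$, insert $\int_\Omega\rho\,dx\geq\|\rho\|_\infty^{1-p}\int_\Omega\rho^pdx$ in Theorem \ref{thm_main}.

If $p<1$, apply Lemmas \ref{lem_cubes} and \ref{lem_cutoff} with $f=\rho^p$ and $n=3j$. The sets $S_k$ are disjoint subsets of $\Omega$, so at most $j$ of them have $|S_k|>|\Omega|/j$. Likewise, at most $j$ of the functions $u_k$ have energy greater than $E/j$. For each of the remaining indices, of which there are at least $j$, \eqref{energy_low} and H\"older's inequality give
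$$
\int_\Omega|D^mu_k|^2dx\leq C\left(\frac{\|\rho\|_\infty^p}{\delta}\right)^{\frac1p-1}
$$
and
$$
\int_\Omega\rho u_k^2\,dx\geq\int_{S_k}\rho\,dx\geq\left(\int_{S_k}\rho^pdx\right)^{\frac1p}|S_k|^{1-\frac1p}\geq\delta^{\frac1p}\left(\frac{j}{|\Omega|}\right)^{\frac1p-1}.
$$
By \eqref{disjoint},
$$
\mu_j[\rho]\leq C\left(\frac{|\Omega|\,\|\rho\|_\infty^p}{j\delta}\right)^{\frac1p-1}\delta^{-\frac1p}.
$$
Since $\delta=\frac{1}{3\cdot6^Nj}\int_\Omega\rho^pdx$, this is \eqref{weyl}.
\end{proof}

\end{document}
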